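# The suspension splitting of moment-angle manifolds, one facet at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li Yu proved that the moment-angle manifold over a nice manifold with corners $Q$ satisfies $\Sigma\mathcal Z_Q\simeq\bigvee_J\Sigma^{|J|+1}(Q/F_J)$. We give a one-page proof by induction on the number of facets. Forgetting the last facet gives a retract of $\mathcal Z_Q$, and collapsing that facet describes the quotient by this retract. The only homotopy-theoretic tool is that collapsing a contractible subcomplex is a homotopy equivalence. We also give short proofs of Yu's formulas for the ordinary and equivariant cohomology rings.

## 1. The theorem

Let $Q$ be a CW complex with nonempty subcomplexes $F_1,\dots,F_m$, where $m\ge0$. Let $A_1,\dots,A_m$ be CW complexes. Choose base vertices $x_0\in Q$ and $*\in A_j$. Define

$$
Z=Z(Q;F_1,\dots,F_m)=(Q\times A_1\times\dots\times A_m)/\!\sim,
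$$

where $(x,a)\sim(x,b)$ if $a_j=b_j$ for every $j$ with $x\notin F_j$. Thus the factor $A_j$ is collapsed over $F_j$. The basepoint of $Z$ is $[x_0,*,\dots,*]$.

For $J\subseteq[m]=\{1,\dots,m\}$, put

$$
F_J=\bigcup_{j\in J}F_j,\qquad A^{\wedge J}=\bigwedge_{j\in J}A_j,\qquad A^{\wedge\varnothing}=S^0.
$$

As in [Y1], $Q/F_\varnothing$ means $Q$, and $\Sigma$ denotes reduced suspension.

**Theorem 1.** *There is a based homotopy equivalence*

$$
\Sigma Z\;\simeq\;\bigvee_{J\subseteq[m]}\Sigma\big((Q/F_J)\wedge A^{\wedge J}\big).
$$

Suppose that $Q$ is a nice manifold with corners with facets $F_1,\dots,F_m$. The standing convention of [Y1] is that $Q$ has a CW structure in which the faces are subcomplexes. After an automorphism of the torus, the unimodular basis used there to define $\mathcal Z_Q$ is the standard basis. Then $\mathcal Z_Q$ is, by definition, the space $Z$ with every $A_j=S^1$. Theorem 1 therefore gives the main theorem of that paper, [Y1, Theorem 1.1], in full:

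$$
\Sigma\mathcal Z_Q\;\simeq\;\bigvee_{J\subseteq[m]}\Sigma^{|J|+1}(Q/F_J). \tag{1}
$$

Here $Q$ need not be compact, connected or smooth. Taking $A_j=S^0$ gives the splitting of the real moment-angle manifold $\mathbb R\mathcal Z_Q$. Taking the $F_j$ to be unions of facets gives [Y1, Theorem 6.2].

### Previous work

For simple polytopes, $\mathcal Z_Q$ was introduced by Davis and Januszkiewicz [DJ], and (1) follows from the splitting of polyhedral products by Bahri, Bendersky, Cohen and Gitler [BBCG1]. The homology of $\mathbb R\mathcal Z_Q$ is covered by an earlier theorem of Davis [D].

The only published proof of (1) in general that I know is Yu's [Y1, §2]. It has four stages:

1. Replace $Q$ by a "rim-cubicalization" in order to embed $\mathcal Z_Q$ in $Q\times(D^2)^m$.
2. Write the image, with a disjoint basepoint, as a colimit over a poset of pairs consisting of a face and an index set.
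3. Extend the natural splitting of a suspended product to certain disconnected factors, and apply it throughout the diagram.
4. Identify the resulting colimits by the homotopy lemma for diagrams, and remove an auxiliary circle summand.

Wei [W, §4.1] notes that the proof of [Y1, Lemma 2.1], used in the first stage, is not correct, and proves a replacement for smooth $Q$ using compatible collars. In [Y2], Yu extends the polyhedral-product form of the splitting to CW complexes with finitely many faces, referring to [Y1] for the proof.

The closest general result is the splitting of retractile diagrams by Iriye and Kishimoto [IK, Theorem 2.3], which develops an argument of James and gives a short proof of the splitting in [BBCG1]. It offers another possible route to (1), through the diagram of all $2^m$ coordinate subspaces of $Z$. Their proof filters a colimit and extends the retractions over the stages of the filtration. At each stage it builds a homotopy retraction by inverting the preceding equivalence. It then quotes a stronger form of Lemma 2 below, in which the retraction exists only after suspension.

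### What is new

The contribution of this paper is the proof. It rests on the identity

$$
\frac{Z(Q;F_1,\dots,F_m)}{Z(Q;F_1,\dots,F_{m-1})}
\;=\;Z(Q/F_m;\bar F_1,\dots,\bar F_{m-1})\wedge A_m,
\qquad \bar F_j=(F_j\cup F_m)/F_m. \tag{2}
$$

The space $Q/F_m$ is usually not a manifold. Once such spaces are allowed, (2) lets us induct directly on the defining quotient, using a single coordinate retraction. No collars, disc model, diagrams, splitting theorem for products or homology calculation are needed. The prerequisites are contained in Chapter 0 of Hatcher's book [H].

Inductions that remove one vertex are familiar for polyhedral products, where one uses the link and the deletion; see, for example, [GT]. Here the second space in the induction comes from collapsing a facet.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are supplements that recover the remaining theorems in the introduction of [Y1].

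## 2. Proof of Theorem 1

Products carry the compactly generated topology, which is the ordinary topology when the $A_j$ are finite complexes. A quotient map times an identity map is then a quotient map. Consequently, the identifications of iterated quotients below can be checked on points.

We use the fact that collapsing a contractible subcomplex of a CW complex is a homotopy equivalence [H, Proposition 0.17]. Our basepoints are vertices, so these are based homotopy equivalences [H, Proposition 0.19].

The following lemma is classical [H, §4.I, Exercise 1]. We include a proof.

**Lemma 2.** *Let $B$ be a based subcomplex of a CW complex $X$, and let $r\colon X\to B$ be a cellular retraction. Then $\Sigma X\simeq\Sigma B\vee\Sigma(X/B)$.*

*Proof.* Write $C_-$ and $C_+$ for the lower and upper reduced cones. Form the CW complex

$$
M=C_-B\cup_r C_+X
$$

by attaching the base $X$ of the upper cone to the base $B$ of the lower cone along $r$. Since $r$ is the identity on $B$, both $C_-B$ and $C_+B$ are contractible subcomplexes of $M$. Hence $M$ is homotopy equivalent to each of

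$$
\begin{aligned}
M/C_-B&=C_+X/X=\Sigma X,\\
M/C_+B&=(C_-B/B)\vee\big(C_+X/(X\cup C_+B)\big)=\Sigma B\vee\Sigma(X/B).\qquad\square
\end{aligned}
$$

*Proof of Theorem 1.* We induct on $m$, for all $Q$ at once. We show at the same time that $Z$ is a CW complex in which the part over any subcomplex of $Q$ is a subcomplex. For $m=0$ we have $Z=Q$, and there is nothing to prove.

Let $m\ge1$. Put $\bar Q=Q/F_m$, based at the collapsed point, and set

$$
Z'=Z(Q;F_1,\dots,F_{m-1}),\qquad Z''=Z(\bar Q;\bar F_1,\dots,\bar F_{m-1}),
$$

with $\bar F_j$ as in (2). Let $W\subseteq Z'$ be the subcomplex over $F_m$. The collapsed point of $\bar Q$ belongs to every $\bar F_j$, so exactly one point of $Z''$ lies over it. Over $Q\setminus F_m$, the relations defining $Z'$ and $Z''$ agree. Thus $Z''=Z'/W$.

By definition, $Z$ is obtained from $Z'\times A_m$ by collapsing $\{w\}\times A_m$ to a point for each $w\in W$. Equivalently, $Z$ is obtained by attaching $Z'\times A_m$ to $Z'$ along the cellular projection

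$$
L=(Z'\times *)\cup(W\times A_m)\longrightarrow Z'.
$$

This gives the required CW structure on $Z$. It has $Z'$ as a subcomplex, and forgetting the last coordinate is a cellular retraction $r\colon Z\to Z'$. Moreover,

$$
Z/Z'=(Z'\times A_m)/L=(Z'/W)\wedge A_m=Z''\wedge A_m,
$$

which is (2). Lemma 2 now gives

$$
\Sigma Z\simeq\Sigma Z'\vee\big((\Sigma Z'')\wedge A_m\big).
$$

For every $J\subseteq[m-1]$, including $J=\varnothing$, we have $\bar Q/\bar F_J=Q/F_{J\cup\{m\}}$. Applying the induction hypothesis to $Z'$ and $Z''$, we obtain

$$
\Sigma Z\simeq
\bigvee_{J\subseteq[m-1]}\Sigma\big((Q/F_J)\wedge A^{\wedge J}\big)
\;\vee
\bigvee_{J\subseteq[m-1]}\Sigma\big((Q/F_{J\cup\{m\}})\wedge A^{\wedge J}\wedge A_m\big).
$$

The first wedge accounts for the subsets of $[m]$ that omit $m$, and the second for those that contain $m$. $\square$

## 3. The splitting map and cup products

For $J\subseteq[m]$, write $a_J=\bigwedge_{j\in J}a_j$ and define

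$$
p_J\colon Z\longrightarrow(Q/F_J)\wedge A^{\wedge J},\qquad [x,a]\longmapsto x\wedge a_J.
$$

This is well defined because the relation $\sim$ changes a coordinate indexed by $J$ only when $x\in F_J$. The map $p_\varnothing$ is the projection to $Q$.

Order the subsets $J$ by the value of $\sum_{j\in J}2^j$. Let $h=\sum_J\Sigma p_J$ be the map from $\Sigma Z$ to the wedge in Theorem 1 that divides the suspension coordinate into $2^m$ equal intervals and applies the $\Sigma p_J$ in turn.

**Proposition 3.** *The map $h$ is a homotopy equivalence.*

*Proof.* In the setting of Lemma 2, let $q\colon X\to X/B$ be the quotient map. Define $s\colon\Sigma X=C_-X\cup C_+X\to M$ to be $C_-r$ on the lower cone and the canonical map on the upper cone. Followed by the collapse of $C_-B$, the map $s$ is the collapse of $C_-X$. So $s$ is an equivalence. Followed by the collapse of $C_+B$, it is $\Sigma r+\Sigma q$, which is therefore also an equivalence.

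Now take $(X,B)=(Z,Z')$, and use primes for the maps belonging to $Z'$ and $Z''$. For $J\subseteq[m-1]$ we have

$$
p_J=p'_J\circ r,\qquad p_{J\cup\{m\}}=(p''_J\wedge1)\circ q.
$$

Hence $h=\big(h'\vee(h''\wedge1)\big)\circ(\Sigma r+\Sigma q)$. The result follows by induction, since $h$ is the identity for $m=0$. $\square$

Now let $A_j=S^{n_j}$ with $n_j\ge0$, and take cohomology with coefficients in a commutative ring. Let $u_j\in\widetilde H^{n_j}(A_j)$ be the standard generator. If $n_j=0$, this is the function equal to $1$ at the non-base point, so $u_j^2=u_j$. Otherwise $u_j^2=0$.

Let $u_J$ be the product of the $u_j$, $j\in J$, in increasing order. We regard it as a class on either $A^{\wedge J}$ or $A_1\times\dots\times A_m$. On the latter space,

$$
u_Ju_K=\varepsilon(J,K)\,u_{J\cup K},\qquad \varepsilon(J,K)\in\{0,1,-1\}.
$$

**Theorem 4.** *There is an isomorphism of graded rings*

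$$
H^*(Z)\cong\bigoplus_{J\subseteq[m]}H^*(Q,F_J)\,u_J,
$$

*where the product on the right is*

$$
(\phi\,u_J)(\psi\,u_K)=(-1)^{|u_J||\psi|}\,\varepsilon(J,K)\,(\phi\smile\psi)\,u_{J\cup K}. \tag{3}
$$

*Here $\phi\smile\psi\in H^*(Q,F_{J\cup K})$ is the relative cup product.*

*Proof.* A subscript $+$ denotes a disjoint basepoint. Put $Q_J=Q_+/(F_J)_+$, so that $\widetilde H^*(Q_J)=H^*(Q,F_J)$ for all $J$, including $\varnothing$. Regard $p_J$ as a based map $Z_+\to Q_J\wedge A^{\wedge J}$. By Proposition 3 and the suspension isomorphism,

$$
\phi\,u_J\longmapsto p_J^*(\phi\times u_J)
$$

is an additive isomorphism. The disjoint basepoints simply add the constant classes to both sides.

For products we use the partial diagonal, as in [BBCG2] and [Y1]:

$$
\begin{aligned}
\delta\colon Q_{J\cup K}\wedge A^{\wedge(J\cup K)}&\longrightarrow(Q_J\wedge A^{\wedge J})\wedge(Q_K\wedge A^{\wedge K}),\\
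x\wedge a_{J\cup K}&\longmapsto(x\wedge a_J)\wedge(x\wedge a_K).
\end{aligned}
$$

If $\Delta$ is the reduced diagonal of $Z_+$, then $(p_J\wedge p_K)\circ\Delta=\delta\circ p_{J\cup K}$.

The map $\delta$ applies the diagonal $Q_{J\cup K}\to Q_J\wedge Q_K$ and the diagonals of the $A_j$ with $j\in J\cap K$, and then permutes the factors. The diagonals induce cup products, and the permutation contributes the usual graded sign. Thus

$$
\delta^*\big((\phi\times u_J)\times(\psi\times u_K)\big)
=(-1)^{|u_J||\psi|}\,\varepsilon(J,K)\,(\phi\smile\psi)\times u_{J\cup K}.
$$

Applying $p_{J\cup K}^*$ proves (3). $\square$

If every $A_j=S^1$, then $\varepsilon(J,K)=0$ when $J\cap K\ne\varnothing$. For disjoint $J$ and $K$,

$$
\varepsilon(J,K)=(-1)^{\#\{(j,l)\in J\times K\,:\,j>l\}}.
$$

This gives [Y1, Corollary 1.2 and Theorem 1.4], with the signs made explicit. If every $A_j=S^0$, all the coefficients in (3) equal $1$, and we obtain [Y1, Theorem 1.5].

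## 4. Equivariant cohomology

The equivariant cohomology can also be computed directly from the defining quotient. We use restriction to faces. Related descriptions are given by Xiong and Zeng [XZ], using Mayer–Vietoris sequences, and by Wei [W], using a spectral sequence.

Let $(G,\mathbf k,d)$ be $(S^1,\mathbb Z,2)$ or $(\{\pm1\},\mathbb F_2,1)$, and use coefficients in $\mathbf k$. Take every $A_j=G$, so that $T=G^m$ acts on $Z$. Write $H^*(BT)=\mathbf k[v_1,\dots,v_m]$ with $|v_j|=d$, and let $T^J\subseteq T$ be the coordinate subgroup indexed by $J$.

For a subcomplex $X\subseteq Q$, put $X(J)=X\cap\bigcap_{j\in J}F_j$, with $X(\varnothing)=X$. For $\alpha\in\mathbb Z_{\ge0}^m$, put $X(\alpha)=X(\operatorname{supp}\alpha)$. For subcomplexes $Y\subseteq X$, define

$$
\mathbf k\langle X,Y\rangle=\bigoplus_{\alpha}H^*(X(\alpha),Y(\alpha))\,v^\alpha.
$$

Yu's *topological face ring* is $\mathbf k\langle Q\rangle=\mathbf k\langle Q,\varnothing\rangle$, with product

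$$
(\phi\,v^\alpha)(\psi\,v^\beta)=\big(\phi|_{Q(\alpha+\beta)}\smile\psi|_{Q(\alpha+\beta)}\big)\,v^{\alpha+\beta}.
$$

The next theorem contains [Y1, Theorem 1.7], since a CW structure on a manifold with corners is finite-dimensional.

**Theorem 5.** *If $Q$ is finite-dimensional, then $H_T^*(Z)\cong\mathbf k\langle Q\rangle$ as graded $H^*(BT)$-algebras.*

*Proof.* **The map.** Let $Z_X$ be the part of $Z$ over $X$. The section $x\mapsto[x,1]$ takes $X(J)$ into the fixed set of $T^J$. Restricting both the group and the space gives

$$
\rho_J\colon H_T^*(Z_X,Z_Y)\longrightarrow H_{T^J}^*(X(J),Y(J))=H^*(X(J),Y(J))[v_j:j\in J].
$$

The last equality is the Künneth formula, which applies because $H^*(BT^J)$ is free and finitely generated in each degree. For a class $c$, let $c_\alpha$ be the coefficient of $v^\alpha$ in $\rho_{\operatorname{supp}\alpha}(c)$. Set

$$
\rho(c)=\sum_\alpha c_\alpha v^\alpha\in\mathbf k\langle X,Y\rangle.
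$$

Only finitely many $\alpha$ occur in each degree. Restriction and the Künneth isomorphism commute with the long exact sequences of pairs, so $\rho$ does too.

**Products.** Suppose that $I=\operatorname{supp}\alpha\subseteq J$. Restricting $\rho_J(c)$ to the subgroup $T^I$ sets $v_j=0$ for $j\notin I$. It gives the same class as restricting $\rho_I(c)$ to the pair $(X(J),Y(J))$. Comparing coefficients of $v^\alpha$ shows that

$$
\rho_J(c)=\sum_{\operatorname{supp}\alpha\subseteq J}\big(c_\alpha|_{X(J)}\big)\,v^\alpha. \tag{4}
$$

Take $(X,Y)=(Q,\varnothing)$. Each $\rho_J$ is a ring homomorphism, so (4) with $J=\operatorname{supp}\gamma$ gives

$$
(cc')_\gamma=\sum_{\alpha+\beta=\gamma}c_\alpha|_{Q(\gamma)}\smile c'_\beta|_{Q(\gamma)}.
$$

Thus $\rho$ is multiplicative. It sends $1$ to $1$ and $v_j$ to $1\cdot v_j$, so it is a homomorphism of $H^*(BT)$-algebras.

**Bijectivity.** By the five lemma and induction over the skeleta $Q^n$, it suffices to treat $(X,Y)=(Q^n,Q^{n-1})$.

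For an open $n$-cell $e$, let $I(e)=\{j:e\subseteq F_j\}$. Since the $F_j$ are subcomplexes, $e$ is disjoint from $F_j$ for $j\notin I(e)$, and its characteristic map $\chi_e$ has image in $Q(I(e))$. Therefore $Z_{Q^n}$ is obtained from $Z_{Q^{n-1}}$ by attaching the equivariant cells $D^n\times T/T^{I(e)}$, with characteristic maps $(y,[t])\mapsto[\chi_e(y),t]$. Excision gives, degree by degree,

$$
H_T^*(Z_{Q^n},Z_{Q^{n-1}})
\cong\prod_e H_{T^{I(e)}}^*(D^n,\partial D^n)
=\prod_e H^*(D^n,\partial D^n)[v_j:j\in I(e)],
$$

where the $e$-component of a class $c$ is $\chi_e^*\rho_{I(e)}(c)$.

The $n$-cells of $Q(\alpha)$ are exactly those $e$ with $\operatorname{supp}\alpha\subseteq I(e)$. Hence the maps $\chi_e^*$ identify $\mathbf k\langle Q^n,Q^{n-1}\rangle$ with the same product. By (4), $\rho$ is the identity under these two identifications. $\square$
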